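\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{constr}[thm]{Construction}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\N}{\mathbb N}
\newcommand{\To}{\Rightarrow}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}

\title{Sharp invariance for first-order homotopical logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Helfer proved that homotopy equivalent structures satisfy the same sentences of first-order homotopical logic. We replace homotopy equivalence by a weaker condition which is necessary as well as sufficient, and give two homotopy-theoretic criteria for it. One of them says that the degree of Eilenberg--Mac\,Lane spaces of vector spaces can be changed at will. We deduce that neither simple connectivity nor any of Stasheff's conditions $A_n$, $n\ge4$, is expressible. We also show that validity is computably equivalent to validity in full second-order logic. This answers Helfer's questions on expressivity and completeness.
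\end{abstract}

\tableofcontents

\section{Overview}

This paper determines when two homotopical structures have the same first-order properties. The setting is Helfer's first-order homotopical logic \cite{Hel}, in which a sort denotes a Kan complex, a formula denotes a Kan fibration, and an equation denotes a space of paths.

The main theorem of \cite{Hel} makes two assertions about a homotopy equivalence $M\to N$ of interpretations. It is covered by homotopy equivalences between the fibrations denoted by each formula; and consequently $M$ and $N$ satisfy the same sentences. The formula $\top$ shows that the first assertion needs its hypothesis. We show that the second holds under a much weaker hypothesis, and we find the weakest one.

The conditions involved compare maps from \emph{connected} spaces into $M$ with maps from possibly different connected spaces into $N$. (Bisimilarity, rank and the relations $\sim_r$ are defined in \S\ref{sec:abstract}.)

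\begin{mainthm}\label{A}
Let $M,N$ be interpretations of an algebraic signature $\sigma$ in Kan complexes.
\begin{enumerate}
\item[(i)] If $M$ and $N$ are bisimilar, they satisfy the same sentences, even when infinite conjunctions and disjunctions are allowed.
\item[(ii)] Let $\sigma$ be finite. Then $M$ and $N$ satisfy the same sentences of rank $\le r$ if and only if $M\sim_rN$. A class of interpretations is defined by a sentence if and only if it is closed under $\sim_r$ for some $r$.
\end{enumerate}
\end{mainthm}

Each sentence involves finitely many symbols, so (ii), applied to the finite reducts, characterizes elementary equivalence over every signature. The next theorem makes this criterion usable. (See \S\S\ref{sec:local}--\ref{sec:shift} for the terminology.)

\begin{mainthm}\label{B}
The interpretations $M$ and $N$ are bisimilar in each of the following cases.
\begin{enumerate}
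\item[(i)] They are locally homotopy equivalent. This includes the case of homotopy equivalent interpretations.
\item[(ii)] For a prime field $\F$ and some $m,n\ge1$, all components of the sorts of $M$ and $N$ are Eilenberg--Mac\,Lane spaces of $\F$-vector spaces, in degrees $m$ and $n$ respectively, and the induced structures on components and homotopy groups are isomorphic.
\end{enumerate}
\end{mainthm}

For example, $\mathbb{RP}^\infty$ satisfies the same sentences as $K(\Z/2,n)$ for every $n\geq1$.

At the end of \cite{Hel}, Helfer asks for proofs that simple connectivity and the pentagon condition $A_4$ are inexpressible, and remarks that no property had been shown to be so. We settle both questions, together with their analogues in all higher degrees.

\begin{mainthm}\label{C}
\begin{enumerate}
\item[(i)] For $n\ge1$, neither ``$n$-connected'' nor ``$n$-truncated'' is expressible by a set of sentences, finitary or not.
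\item[(ii)] For every $n\ge3$ there is an H-space which satisfies $A_n$ but not $A_{n+1}$, and which is bisimilar to a simplicial monoid. For $n=3$ the monoid can be taken to be a simplicial group.
\end{enumerate}
\end{mainthm}

Both ranges are optimal, since connectedness, homotopy discreteness and homotopy associativity are expressible.

Helfer also asks whether the semantics is complete for intuitionistic logic and, following Icard, for which logic it is complete if not. His observation that excluded middle holds for sentences already bears on the first question. The answer to the second is that no recursively axiomatized logic will do. Call a sentence \emph{valid} if every interpretation in Kan complexes satisfies it.

\begin{mainthm}\label{D}
Over a certain finite signature, the set of valid sentences is many-one equivalent to the set of valid sentences of full second-order logic. In particular it is not recursively enumerable, nor even arithmetical.
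\end{mainthm}

\subsection{Connected tests}

Satisfaction records only whether a fibration has a section. We therefore study a formula through the maps $T\to M(\vec x)$ which lift to its fibration. For connected $T$, these obey the rules of Kripke semantics.

This reduction is an instance of a familiar idea. Ordering maps by the existence of lifts gives Palmgren's categorical BHK interpretation \cite{Pal}, whose relation to exact completions is discussed in \cite{EP}; see \cite{AGH} for forcing in type theory. Back-and-forth theorems for Kripke models are due to Po{\l}acik \cite{Pol} and Olkhovikov \cite{Olk}, among others, and our relations $\preceq_r$ are Olkhovikov's bounded asimulations. Theorem~\ref{A} combines these two ideas. For other, dependently sorted, languages, invariance under weak equivalences is proved in \cite{BH}.

The homotopy theory enters in Theorems~\ref{B}--\ref{D}. There we borrow Karp's partial isomorphisms \cite{Karp}, the infinitary equivalence of free and $\aleph_1$-free abelian groups (see \cite{Ekl}), the existence of obstructions to rigidifying homotopy actions \cite{Coo}, and Montague's reduction of second-order logic to a single fullness axiom \cite{Mon}.

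\section{Forcing in the homotopical semantics}

In this section we recall the semantics and describe satisfaction in terms of homotopy classes of maps. We use the axiom of choice, and pass freely between Kan complexes and CW complexes. Connected spaces are non-empty.

\subsection{Interpretations}

An \emph{interpretation} $M$ of a multi-sorted algebraic signature $\sigma$ assigns a Kan complex $MA$ to each sort $A$, and a map of the appropriate type to each function symbol. A context $\vec x$ is a finite list of distinct sorted variables. We write $M(\vec x)$ for the product of the corresponding complexes, and $M(t)\colon M(\vec x)\to MB$ for the map given by a term $t$ of sort $B$.

A formula $\phi$ in the context $\vec x$ denotes a simplicial set $\widehat M(\phi)$ over $M(\vec x)$, defined as follows.
\begin{itemize}
\item The equation $s=t$ denotes the pullback of a path fibration $MB^I\to MB\times MB$ along $\langle M(s),M(t)\rangle$.
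\item The connectives $\top,\bot,\wedge,\vee,\To$ denote the terminal object, initial object, product, coproduct and exponential in simplicial sets over $M(\vec x)$.
\item The quantifiers $\exists z,\forall z$ denote the left and right adjoints to pullback along $M(\vec xz)\to M(\vec x)$.
\end{itemize}
We abbreviate $\phi\To\bot$ to $\neg\phi$. For a sentence, $M\vDash\phi$ means that $\widehat M(\phi)$ is non-empty.

The only result we need from \cite{Hel} is that these operations preserve Kan fibrations, so that $\widehat M(\phi)\to M(\vec x)$ is always one. Arbitrary products and coproducts over a fixed base also preserve Kan fibrations, the latter because horns are connected. We may thus allow \emph{infinitary} formulas, which have set-indexed conjunctions and disjunctions but finite contexts. Formulas are finitary unless we say otherwise.

\subsection{Tests}

\begin{defn}
A \emph{test} of $M$ in the context $\vec x$ is a pair $p=(T,a)$, where $T$ is a connected Kan complex and $a$ is a homotopy class of maps $T\to M(\vec x)$. It \emph{forces} $\phi$, written $p\Vdash\phi$, if $a$ lifts to $\widehat M(\phi)$. By homotopy lifting, this does not depend on the representative of $a$.

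A \emph{restriction} of $p$ is a test $(T',af)$, where $f\colon T'\to T$. An \emph{extension} of $p$ by a new variable $z$ of sort $B$ is a test $(T,\langle a,c\rangle)$ in the context $\vec xz$, where $c\colon T\to MB$. The \emph{trivial test} is the one-point space in the empty context.
\end{defn}

Forcing is clearly inherited by restrictions.

\begin{prop}\label{forcing}
A test $p=(T,a)$ always forces $\top$ and never forces $\bot$. Moreover, it forces
\begin{enumerate}
\item[(i)] $s=t$ if and only if $M(s)a$ and $M(t)a$ are homotopic;
\item[(ii)] a conjunction (disjunction), finite or not, if and only if it forces all (one) of its members;
\item[(iii)] $\phi\To\psi$ if and only if every restriction of $p$ which forces $\phi$ forces $\psi$;
\item[(iv)] $\exists z\,\phi$ if and only if some extension of $p$ by $z$ forces $\phi$;
\item[(v)] $\forall z\,\phi$ if and only if every extension by $z$ of every restriction of $p$ forces $\phi$.
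\end{enumerate}
\end{prop}

\begin{proof}
In (i), a lift is precisely a homotopy. The claims about $\top$, $\bot$, conjunctions and $\exists$ are immediate. A map from a connected complex to a coproduct lands in one summand, which gives the claim about disjunctions.

For (iii), a lift of $a$ to the exponential is the same as a map $a^*\widehat M(\phi)\to\widehat M(\psi)$ over $M(\vec x)$. Such a map turns lifts of $af$ to $\widehat M(\phi)$ into lifts to $\widehat M(\psi)$. Conversely, each component of the Kan complex $a^*\widehat M(\phi)$, with its projection to $T$, is a restriction of $p$ forcing $\phi$. If all of these force $\psi$, we choose a lift on each component and obtain the required map.

For (v), a lift of $a$ is the same as a lift of $a\times\mathrm{id}\colon T\times MB\to M(\vec xz)$ to $\widehat M(\phi)$. Every extension of a restriction of $p$ factors through $a\times\mathrm{id}$. Conversely, every component of $T\times MB$ is such an extension.
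\end{proof}

A test in the empty context forces a sentence $\phi$ exactly when $M\vDash\phi$. Hence the propositional connectives have their classical meaning on sentences.

\section{The invariance theorem}

We first prove Theorem~\ref{A}, which uses only Proposition~\ref{forcing}. We then construct the two kinds of bisimulation promised in Theorem~\ref{B}.

\subsection{The general theorem}\label{sec:abstract}

\begin{defn}
A \emph{bisimulation} between $M$ and $N$ is a relation between tests of $M$ and tests of $N$ in the same context, which relates the trivial tests, and such that whenever $p$ is related to $q$:
\begin{enumerate}
\item[(B1)] $p$ and $q$ force the same equations;
\item[(B2)] every restriction of either is related to a restriction of the other;
\item[(B3)] every extension of either is related to an extension of the other.
\end{enumerate}
If there is a bisimulation, we call $M$ and $N$ \emph{bisimilar}.
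\end{defn}

\begin{thm}\label{bisim}
Tests related by a bisimulation force the same infinitary formulas.
\end{thm}

\begin{proof}
We use induction on the formula and Proposition~\ref{forcing}. Equations are covered by (B1), and conjunctions and disjunctions are immediate. An implication fails at $p$ exactly when some restriction forces its premise but not its conclusion. By (B2) and induction, this happens at $p$ exactly when it happens at $q$. In the same way, (B3) transfers a witness for $\exists z\,\phi$, and (B2) followed by (B3) transfers a counterexample to $\forall z\,\phi$.
\end{proof}

This proves Theorem~\ref{A}(i). To obtain a converse we bound the number of steps and give the relation a direction. For the rest of \S\ref{sec:abstract}, the signature has finitely many sorts and function symbols.

\begin{defn}
The \emph{rank} of $s=t$ is the greatest nesting depth of function symbols in $s$ and $t$. The formulas $\top$ and $\bot$ have rank $0$. The connectives $\wedge$ and $\vee$ take the maximum of the ranks of their arguments, and $\To$, $\exists$ and $\forall$ take the maximum plus one.

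Let $p,q$ be tests, of any two interpretations, in the same context. We define $p\preceq_rq$ recursively.\footnote{To avoid recursion on proper classes, one may allow only complexes of size less than a fixed uncountable strong limit cardinal exceeding the sizes of the complexes being compared. Proposition~\ref{forcing} needs no others for finitary formulas, and by Theorem~\ref{sharp} the choice of cardinal is immaterial.} It means that every equation of rank $\le r$ forced by $p$ is forced by $q$, and, if $r\ge1$, that:
\begin{enumerate}
\item[($\To$)] for every restriction $q'$ of $q$ there is a restriction $p'$ of $p$ with $p'\preceq_{r-1}q'$ and $q'\preceq_{r-1}p'$;
\item[($\exists$)] for every extension $p'$ of $p$ there is an extension $q'$ of $q$ with $p'\preceq_{r-1}q'$;
\item[($\forall$)] for every extension $q'$ of a restriction of $q$ there is an extension $p'$ of a restriction of $p$ with $p'\preceq_{r-1}q'$.
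\end{enumerate}
We write $M\sim_rN$ if the trivial tests of $M$ and $N$ are related by $\preceq_r$ in both directions.
\end{defn}

\begin{thm}\label{sharp}
We have $p\preceq_rq$ if and only if every formula of rank $\le r$ forced by $p$ is forced by $q$.
\end{thm}

\begin{proof}
A formula of rank $\le r$ is built with $\top,\bot,\wedge,\vee$ from equations of rank $\le r$ and from formulas $\phi\To\psi$, $\exists z\,\phi$, $\forall z\,\phi$ in which $\phi,\psi$ have rank $<r$. A finitely generated distributive lattice is finite. By induction, there are therefore only finitely many formulas of rank $\le r$ in each context, up to being forced by the same tests in all interpretations. Fix finite sets of representatives.

We argue by induction on $r$, the case $r=0$ being clear. Suppose that $p\preceq_rq$. It suffices to consider the three kinds of compound formula just listed. Let $p\Vdash\phi\To\psi$, and let $q'$ be a restriction of $q$ forcing $\phi$. The test $p'$ given by ($\To$) forces $\phi$, hence $\psi$, and so $q'\Vdash\psi$. The two quantifier cases follow directly from ($\exists$) and ($\forall$).

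For the converse, given a test $u$, let $\phi_u^+$ be the conjunction of the representatives of rank $\le r-1$ which $u$ forces, and let $\phi_u^-$ be the disjunction of those it does not force. By induction,
\[
v\Vdash\phi_u^+\iff u\preceq_{r-1}v,\qquad\qquad
v\nVdash\phi_u^-\iff v\preceq_{r-1}u .
\]
Suppose that $q$ forces every formula of rank $\le r$ which $p$ does. If $q'$ is a restriction of $q$, then $q$ does not force $\phi_{q'}^+\To\phi_{q'}^-$. Hence neither does $p$, and a restriction witnessing this is the $p'$ required by ($\To$). If $p'$ is an extension of $p$ by $z$, then $p$ forces $\exists z\,\phi_{p'}^+$. Hence so does $q$, which gives ($\exists$). If $q'$ is an extension by $z$ of a restriction of $q$, then $q$ does not force $\forall z\,\phi_{q'}^-$. Hence neither does $p$, which gives ($\forall$).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}(ii)]
The first claim is Theorem~\ref{sharp} for the trivial tests. It follows that a class defined by a sentence of rank $r$ is closed under $\sim_r$. It also follows that $\sim_r$ has finitely many classes, each defined by a conjunction of representative sentences and their negations. A union of such classes is defined by a finite disjunction.
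\end{proof}

\subsection{Local homotopy equivalence}\label{sec:local}

Recall from \cite{Hel} that a homotopy equivalence of interpretations consists of a homotopy equivalence for each sort, commuting up to homotopy with each operation.

\begin{defn}
A \emph{part} of $M$ consists of a union of components of each sort, these unions being closed under the operations. A \emph{partial equivalence} is a homotopy equivalence from a part of $M$ to a part of $N$.

We call $M$ and $N$ \emph{locally homotopy equivalent} if there is a non-empty set $\mathcal I$ of partial equivalences with the following property. Given $\alpha\in\mathcal I$ and a component of a sort of $M$ (respectively $N$), some $\beta\in\mathcal I$ extends $\alpha$ up to homotopy and has that component in its domain (respectively codomain).
\end{defn}

\begin{proof}[Proof of Theorem~\ref{B}(i)]
Relate $(T,a)$ to $(T,\alpha a)$ whenever $\alpha\in\mathcal I$ and $a$ lands in the domain of $\alpha$.

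Two maps into a union of components are homotopic there if and only if they are homotopic in the whole space. Also, $\alpha$ commutes up to homotopy with every term and is bijective on homotopy classes. This gives (B1). For (B2), use the same map $T'\to T$ on both sides.

For (B3), a map $c\colon T\to MB$ lands in a single component. Extend $\alpha$ to some $\beta\in\mathcal I$ defined on that component, and match $c$ with $\beta c$. In the other direction, extend the codomain of $\alpha$ and use a homotopy inverse.
\end{proof}

Taking $\mathcal I$ to consist of a single homotopy equivalence $M\to N$, we recover Helfer's theorem on satisfaction.

\subsection{Changing the degree}\label{sec:shift}

Fix a prime field $\F$, that is, $\mathbb Q$ or $\F_p$. In this subsection, homology has coefficients in $\F$.

\begin{defn}
Let $n\ge1$. An interpretation $M$ has \emph{degree $n$} if every component of every sort is a $K(V,n)$ for some $\F$-vector space $V$, possibly zero. Its \emph{homotopy structure} consists of the sets $\pi_0MA$, the vector space $\pi_n$ attached to each component, and the functions and linear maps which the operations induce on these. No base points are needed, since all the components are simple spaces.
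\end{defn}

Theorem~\ref{B}(ii) says that interpretations of degrees $m$ and $n$ with isomorphic homotopy structures are bisimilar. The proof rests on the following realization lemma.

\begin{lem}\label{realize}
Let $U$ be a connected complex, let $n\ge1$, and let $\lambda\colon W\to H_n(U)$ be a linear map. There are a connected complex $U'$, a map $g\colon U'\to U$ and an isomorphism $W\cong H_n(U')$ under which $g_*$ is $\lambda$.
\end{lem}

\begin{proof}
We may assume that $U$ is a CW complex with one vertex. Choose a basis of $W$. For each basis vector $w$, choose an integral cellular $n$-chain $z_w$ which, with coefficients in $\F$, is a cycle representing $\lambda(w)$. When $\F=\mathbb Q$, this is possible after rescaling $w$.

The Hurewicz homomorphism $\pi_n(U^{(n)},U^{(n-1)})\to H_n(U^{(n)},U^{(n-1)};\Z)$ is onto, since its image contains each cell. (For $n=1$ its domain is $\pi_1U^{(1)}$.) Represent $z_w$ by a map $(D^n,S^{n-1})\to(U^{(n)},U^{(n-1)})$, and attach an $n$-cell to $U^{(n-1)}$ along the boundary of this map. Doing so for all $w$ gives a connected complex $U'$ and a cellular map $g\colon U'\to U$.

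The boundary of the cell indexed by $w$ is $\partial z_w$, which vanishes over $\F$, and $U'$ has no cells of higher dimension. So these cells form a basis of $H_n(U')$, and $g_*$ sends them to the classes $\lambda(w)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}(ii)]
Identify the homotopy structures of $M$ and $N$. There are natural bijections
\[
[T,K(V,m)]\cong H^m(T;V)\cong\Hom_\F(H_m(T),V).
\]
A test $(T,a)$ of $M$ therefore amounts to $T$, a component of $M(\vec x)$, and a linear map $a_*\colon H_m(T)\to V$, where $V$ is the homotopy group of that component. Terms act on tests through the homotopy structure. The same holds for tests $(U,b)$ of $N$, with $H_n(U)$ in place of $H_m(T)$.

Relate $(T,a)$ to $(U,b)$ if they select the same component and there is an isomorphism $\mu\colon H_m(T)\to H_n(U)$ with $b_*\mu=a_*$. The trivial tests are related, and (B1) holds by the preceding paragraph. For (B3), match a new coordinate $c_*$ with $c_*\mu^{-1}$, in the same component.

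For (B2), let $f\colon T'\to T$ be given. Apply Lemma~\ref{realize} to $\mu f_*\colon H_m(T')\to H_n(U)$. We obtain $g\colon U'\to U$ and an isomorphism $\mu'\colon H_m(T')\to H_n(U')$ with $g_*\mu'=\mu f_*$. Then $b_*g_*\mu'=a_*f_*$, so $(T',af)$ is related to $(U',bg)$. The other directions follow by symmetry.
\end{proof}

\begin{rmk}
Vector spaces cannot be replaced by arbitrary abelian groups. The sentence $\forall x\,(x+x=0\To x=0)$ holds in $K(\Z,1)$, because $H^1(T;\Z)$ is always torsion-free. It fails in $K(\Z,n)$ for $n\ge2$, as one sees by testing with a Moore space.
\end{rmk}

\section{Examples and further questions}

We now apply these results to the problems raised in \cite{Hel}. Theorem~\ref{C} is proved in \S\S\ref{sec:conn}--\ref{sec:higher}, and Theorem~\ref{D} in \S\ref{sec:complete}.

\subsection{Connectivity and truncation}\label{sec:conn}

\begin{proof}[Proof of Theorem~\ref{C}(i)]
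By Theorem~\ref{B}(ii), $K(\F_2,1)$ and $K(\F_2,n+1)$ are bisimilar, even as groups. The first is $n$-truncated and not $n$-connected. The second is $n$-connected and not $n$-truncated. Now apply Theorem~\ref{A}(i).
\end{proof}

For $n=0$ both properties are expressible. Connectedness is expressed by $\exists x\forall y\,\neg\neg(x=y)$, as shown in \cite{Hel}. For truncation we have the following.

\begin{lem}\label{discrete}
A Kan complex satisfies $\forall x\forall y\,(x=y\vee\neg\,x=y)$ if and only if its components are contractible.
\end{lem}

\begin{proof}
Suppose that the sentence holds. Test it on a component $T$, with $x$ the inclusion and $y$ a constant map into $T$. The restriction to a point forces $x=y$, so this test does not force $\neg\,x=y$. Hence it forces $x=y$, and $T$ is contractible. Conversely, if the components are contractible, then two maps from a connected space are homotopic or land in different components.
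\end{proof}

\subsection{The pentagon}\label{sec:pentagon}

We use the signature with one sort and one binary operation. An operation on $X$ \emph{satisfies $A_n$} if it extends to maps $K_j\times X^j\to X$, $2\le j\le n$, obeying Stasheff's boundary conditions \cite{Sta}. Here the associahedron $K_j$ is a ball of dimension $j-2$, and we impose no conditions involving units. Thus $A_3$ is homotopy associativity, and $A_4$ asks for an associating homotopy whose pentagon is a null-homotopic loop in $\Map(X^4,X)$.

We begin with two abelian groups which agree locally and differ globally. Put $R=\Z[1/3]$, so that $R/2R=\Z/2$. Let $F$ be free abelian of countably infinite rank, and let $\chi_F\colon F\to\Z/2$ be any non-zero homomorphism. It lifts to $\Z$. Let $P\subset\Z^\N$ be the group of sequences tending to zero $5$-adically.

\begin{lem}\label{groups}
\begin{enumerate}
\item[(i)] Some homomorphism $\chi_P\colon P\to\Z/2$ does not lift to a homomorphism $P\to R$. We fix one.
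\item[(ii)] Let $\mathcal J$ be the set of isomorphisms $j\colon H\to H'$, between finitely generated pure subgroups $H\subset P$ and $H'\subset F$, such that $\chi_Fj=\chi_P|_H\ne0$. Then $\mathcal J$ is non-empty. Every $j\in\mathcal J$ extends within $\mathcal J$ so as to include any given element of $P$ in its domain, or of $F$ in its codomain.
\end{enumerate}
\end{lem}

\begin{proof}
(i) This is a classical counting argument, going back to Baer. For every $i$, each element of $P$ is the sum of a finitely supported sequence and an element of $5^iP$. As $\bigcap_i5^iR=0$, a homomorphism $P\to R$ is determined by its values on finitely supported sequences. So there are at most $2^{\aleph_0}$ of them. But $P$ maps onto $\F_2^\N$, which has $2^{2^{\aleph_0}}$ linear functionals.

(ii) A subgroup of $\Z^\N$ of finite rank embeds in some $\Z^d$ by a coordinate projection, so it is finitely generated and free. Thus in both $P$ and $F$ the pure closure of a finite set is finitely generated and free. Both groups have infinite rank.

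Choose in each group an element on which $\chi$ is $1$. The two pure closures are infinite cyclic, and $\chi$ is $1$ on their generators. This gives a member of $\mathcal J$.

Now let $j\colon H\to H'$ belong to $\mathcal J$, and let $x\in P\setminus H$. The pure closure of $H+\Z x$ has the form $H\oplus\Z u$. Starting from any element of $F\setminus H'$, we likewise get a pure subgroup $H'\oplus\Z u'$. Since $\chi_F|_{H'}\ne0$, we can add an element of $H'$ to $u'$ so that $\chi_F(u')=\chi_P(u)$. Extend $j$ by $u\mapsto u'$. The other direction is symmetric.
\end{proof}

\begin{constr}\label{Y}
Let $C$ be the chain complex concentrated in degrees $3$ and $2$ with
\[
C_3=R\oplus R,\qquad C_2=R\oplus R/\Z,\qquad d(v,w)=(0,\bar v).
\]
Then $H_2C=R$ and $H_3C=\Z\oplus R$. Multiplication by $2$ is invertible on $R/\Z$, so we can define chain maps $\theta,\iota$ and a map $\eta$ of degree one by
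\begin{align*}
\theta&\colon C_2\to C_2,&(u,x)&\mapsto(0,\tfrac12\bar u),\\
\iota&\colon C_3\to C_3,&(v,w)&\mapsto(0,v),\\
\eta&\colon C_2\to C_3,&(u,x)&\mapsto(u,0),
\end{align*}
each being zero in the other degree. We have $d\eta+\eta d=2\theta$. Every composite of two of these maps vanishes, except for $\omega=\iota\eta$. This is a cycle of degree one, and it induces the inclusion of $H_2C=R$ as the second summand of $H_3C$.

Let $Y$ be the simplicial abelian group corresponding to $C$ under the Dold--Kan equivalence. It is simply connected.

Given an abelian group $Q$ and a homomorphism $\chi\colon Q\to\Z/2$, put $G=Q\times\Z$, and let $t\colon G\to\Z$ be the projection. Choose a function $s\colon Q\to\Z$ lifting $\chi$, with $s(0)=0$, and regard it as a function on $G$. Set
\[
\rho_g=1+s(g)\theta+t(g)\iota,\qquad e(g,h)=\tfrac12\bigl(s(g)+s(h)-s(g+h)\bigr)\in\Z .
\]
Then $\rho_g\rho_h-\rho_{g+h}=2e(g,h)\theta$, which is null-homotopic via $e(g,h)\eta$. Hence
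\[
X(Q,\chi)=G\times Y,\qquad(g,y)\cdot(h,z)=(g+h,\;y+\rho_gz)
\]
is a homotopy associative H-space. The homotopy class of $\rho_g$ depends only on the image of $g$ in $\Z/2\times\Z$. If $s$ is a homomorphism, then $\rho$ is an action and $X(Q,\chi)$ is the simplicial group $Y\rtimes G$.
\end{constr}

\begin{prop}\label{notA4}
If $X(Q,\chi)$ satisfies $A_4$, then $\chi$ lifts to a homomorphism $Q\to R$.
\end{prop}

\begin{proof}
We first fix notation for homotopies. For any $Z$, the space $\Map(Z,Y)$ is a simplicial abelian group. Let $\mathcal E(Z)$ be its group of normalized $1$-chains modulo boundaries. Homotopy classes of paths from $f$ to $f'$ correspond to elements $\alpha\in\mathcal E(Z)$ with $\partial\alpha=f'-f$, and concatenation corresponds to addition. Chain homotopies of $C$ give elements of $\mathcal E(Y)$, compatibly with composition by chain maps.

The space $\Omega Y$ is a product $K(R,1)\times K(\Z\oplus R,2)$, and $Y$ is simply connected. So the kernel of $\partial$ on $\mathcal E(Y)$ is
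\[
[Y,\Omega Y]\cong\Hom(\pi_2Y,\pi_3Y)=\Hom(R,\Z\oplus R)\cong R .
\]
We identify it with $R$ so that $\omega=1$. Composition with $\rho_g$ on either side acts trivially on it, because $\rho_g$ is the identity on $\pi_2Y$ and on the summand $R$ of $\pi_3Y$. We also have $\eta\rho_g=\eta$ and $\rho_g\eta=\eta+t(g)\omega$.

An associating homotopy gives elements $\alpha_{g,h,k}\in\mathcal E(Y^3)$ whose boundary is the map $(y,z,w)\mapsto2e(g,h)\theta w$. The pentagon condition is the following identity in $\mathcal E(Y^4)$:
\begin{multline*}
\alpha_{g+h,k,l}(y+\rho_gz,w,v)+\alpha_{g,h,k+l}(y,z,w+\rho_kv)\\
=\alpha_{g,h,k}(y,z,w)+\alpha_{g,h+k,l}(y,z+\rho_hw,v)+\rho_g\alpha_{h,k,l}(z,w,v).
\end{multline*}
The restriction of $\alpha_{g,h,k}$ to the origin lies in $\pi_1Y=0$. Its restrictions to the three coordinate axes have the form
\[
a(g,h,k),\qquad b(g,h,k),\qquad e(g,h)\eta+c(g,h,k),
\]
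where $a,b,c$ take values in $R$. Restrict the pentagon identity to the $y$-, $z$-, $w$- and $v$-axes in turn. The multiples of $\eta$ cancel, in the last case because $e$ is a $2$-cocycle, and we obtain
\begin{align}
a(g+h,k,l)+a(g,h,k+l)&=a(g,h,k)+a(g,h+k,l),\label{e1}\\
a(g+h,k,l)+b(g,h,k+l)&=b(g,h,k)+b(g,h+k,l)+a(h,k,l),\label{e2}\\
b(g+h,k,l)+c(g,h,k+l)&=c(g,h,k)+b(g,h+k,l)+b(h,k,l),\label{e3}\\
c(g+h,k,l)+c(g,h,k+l)&=c(g,h+k,l)+c(h,k,l)+t(g)e(h,k).\label{e4}
\end{align}

We solve these in order. Put $u(h,k)=a(0,h,k)$. Equation \eqref{e1} with $g=0$ gives
\[
a(h,k,l)=u(h,k)+u(h+k,l)-u(h,k+l).
\]
Put $b'(g,h,k)=b(g,h,k)-u(g+h,k)+u(h,k)$. Then \eqref{e2} becomes
\[
b'(g,h,k+l)=b'(g,h,k)+b'(g,h+k,l).
\]
Setting $h=0$ gives $b'(g,k,l)=u'(g,k+l)-u'(g,k)$, where $u'(g,k)=b'(g,0,k)$. Next put
\[
c'(g,h,k)=c(g,h,k)-u'(g,h+k)-u'(h,k)+u'(g+h,k).
\]
In \eqref{e3} the terms involving $u$ cancel, leaving $c'(g,h,k+l)=c'(g,h,k)$. So $c'(g,h,k)=\xi(g,h)$ for some function $\xi$. In \eqref{e4} the terms involving $u'$ cancel, leaving
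\begin{equation}\label{e5}
\xi(g+h,k)+\xi(g,h)-\xi(g,h+k)-\xi(h,k)=t(g)e(h,k).
\end{equation}

Let $\tau=(0,1)\in G$ and $h,k\in Q$. Take the alternating sum of \eqref{e5} at $(\tau,h,k)$, $(h,\tau,k)$ and $(h,k,\tau)$. With $\zeta(h)=\xi(\tau,h)-\xi(h,\tau)$, the result is
\[
\zeta(h)+\zeta(k)-\zeta(h+k)=e(h,k).
\]
Hence $s-2\zeta\colon Q\to R$ is a homomorphism, and it lifts $\chi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}(ii) for $n=3$]
By Lemma~\ref{groups}(i) and Proposition~\ref{notA4}, $X(P,\chi_P)$ does not satisfy $A_4$. Construct $X(F,\chi_F)$ with $s$ a homomorphism, so that it is a simplicial group. For $j\colon H\to H'$ in $\mathcal J$, the map
\[
j\times\mathrm{id}\times\mathrm{id}\colon H\times\Z\times Y\to H'\times\Z\times Y
\]
is a partial equivalence, because $j$ commutes with the maps to $\Z/2$. By Lemma~\ref{groups}(ii), these maps exhibit a local homotopy equivalence. Theorem~\ref{B}(i) finishes the proof.
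\end{proof}

\subsection{Higher associativity}\label{sec:higher}

Fix $n\ge4$. We use the same pair of groups, but a space whose self-equivalences carry an obstruction in degree $n$. We need three standard results.
\begin{enumerate}
\item[(a)] Every connected complex $Z$ receives a map $B\Pi\to Z$ from the classifying space of a discrete group which is \emph{acyclic} \cite{KT}. This means that its homotopy fiber is acyclic, or equivalently that it induces isomorphisms on homology with all local coefficients on $Z$.
\item[(b)] A CW complex with an $A_\infty$-structure (without unit) is homotopy equivalent to a topological semigroup, by a map which preserves the operation up to homotopy \cite{BV}.
\item[(c)] If a topological semigroup $S$ acts on a space $Y$ by weak equivalences, then the realization of the semi-simplicial map $S^\bullet\times Y\to S^\bullet$ has homotopy fiber $Y$. A levelwise weak equivalence of semi-simplicial spaces realizes to a weak equivalence \cite[\S2]{ERW}.
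\end{enumerate}

\begin{constr}
Let $\bar G=\Z/2\times\Z^{n-2}$. Let $o\in H^n(\bar G;\Z)$ be the cross product of the non-zero class in $H^2(\Z/2;\Z)$ with a generator of $H^{n-2}(\Z^{n-2};\Z)$. Let $Z\to B\bar G$ be the principal $K(\Z,n-1)$-fibration classified by $o$, and choose an acyclic map $B\Pi\to Z$.

We may assume that $\Gamma=\ker(\Pi\to\bar G)$ has trivial center. Indeed, replace $\Pi$ by $\Pi*J$, where $J$ is a non-trivial acyclic group, such as Higman's, and send $BJ$ to the base point. The map remains acyclic. Now $\Gamma$ contains two conjugates of $J$ with trivial intersection. In a free product, the centralizer of each of these is contained in it, so the center of $\Gamma$ is trivial.

Let $Y$ now denote the homotopy fiber of $B\Pi\to Z$. It is acyclic. Passing to the universal cover of $Z$, we see that it is also the homotopy fiber of a map
\[
\kappa\colon B\Gamma\to K(\Z,n-1).
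\]
Thus $\pi_1Y=\Gamma$, the only other non-zero homotopy group is $\pi_{n-2}Y=\Z$, and the $k$-invariant is $\kappa$. Monodromy gives a homomorphism $\rho$ from $\bar G=\pi_1Z$ to the homotopy classes of self-equivalences of $Y$. Both $\Gamma$ and the monodromy act trivially on $\pi_{n-2}Y\cong\pi_{n-1}Z$.

Given an abelian group $Q$ and a surjection $\chi\colon Q\to\Z/2$, put $G=Q\times\Z^{n-2}$, and let $o_G\in H^n(G;\Z)$ be the pullback of $o$. By the K\"unneth formula and the Bockstein sequence, $o_G=0$ if and only if $\chi$ lifts to $\Z$. Choose representatives $\rho_g\colon Y\to Y$ for $g\in G$, with $\rho_0=\mathrm{id}$. Define an operation on $X_n(Q,\chi)=G\sqcup Y$ by
\[
g\cdot h=g+h,\qquad g\cdot y=\rho_g(y),\qquad y\cdot x=y,
\]
for $g,h\in G$, $y\in Y$ and arbitrary $x$. It is homotopy associative, with unit $0$.
\end{constr}

\begin{prop}\label{An}
The H-space $X=X_n(Q,\chi)$ satisfies $A_n$. If it satisfies $A_{n+1}$, then $o_G=0$. If $o_G=0$, then $\rho$ is induced by a strict action of $G$ on a Kan complex homotopy equivalent to $Y$.
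\end{prop}

\begin{proof}
\emph{The obstruction groups.} Let $f\colon Y^i\to Y$ be a projection followed by a homotopy equivalence. The corresponding component of $\Map(Y^i,B\Gamma)$ is aspherical. Its fundamental group is the centralizer of the image of $\pi_1Y^i$, which is the center of $\Gamma$; so it is contractible. The space of lifts through the principal fibration $Y\to B\Gamma$ is equivalent to $\Map(Y^i,K(\Z,n-2))$, which is a $K(\Z,n-2)$ because $Y^i$ is acyclic. So the component of $f$ in $\Map(Y^i,Y)$ is a $K(\Z,n-2)$.

On each component of $X^j$, the iterated product is either a map from a point to $G$ or is homotopic to such an $f$. Hence the positive homotopy groups of $\Map(X^j,X)$ at the iterated product vanish outside degree $n-2$. For $j\ge4$, the obstruction to extending an $A_{j-1}$-structure to an $A_j$-structure lies in degree $j-3$, so it vanishes unless $j=n+1$. Therefore $X$ satisfies $A_n$, and any $A_{n+1}$-structure on $X$ extends to an $A_\infty$-structure.

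\emph{Suppose that $X$ satisfies $A_{n+1}$.} By (b), it is equivalent to a semigroup $S\sqcup Y'$. Here $S\to\pi_0S=G$ is a homomorphism and a weak equivalence, and $S$ acts on $Y'\simeq Y$ inducing $\rho$. By (c), there is a fibration $Y\to E\to BG$ with monodromy $\rho$.

Let $Z_G\to BG$ be the pullback of $Z$, and put $\Pi_G=\Pi\times_{\bar G}G$. The map $B\Pi_G\to Z_G$ is a pullback of $B\Pi\to Z$, so it is acyclic. On the fibers over $BG$ it is $\kappa$, which is acyclic as well. Both $\pi_1E$ and $\Pi_G$ are extensions of $G$ by $\Gamma$ with the outer action given by $\rho$. Since $\Gamma$ has trivial center, they are isomorphic as extensions.

The only higher homotopy group of $E$ is $\pi_{n-2}E=\Z$, with trivial action. The $k$-invariant of $E$ is thus a class in
\[
H^{n-1}(\Pi_G;\Z)\cong H^{n-1}(Z_G;\Z)
\]
which restricts to $\kappa$ on $\Gamma$. So the fundamental class of the fiber $K(\Z,n-1)$ of $Z_G\to BG$ extends over $Z_G$. Its transgression, which is $\pm o_G$, must then vanish.

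\emph{Suppose that $o_G=0$.} Then $BG\to B\bar G$ lifts to $Z$. Pulling back $B\Pi\to Z$ gives a Kan fibration over $BG$ with fiber $Y$ and monodromy $\rho$. Its pullback to the universal cover of $BG$ is the required complex.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}(ii) for $n\ge4$]
The homomorphism $\chi_P$ does not lift to $\Z\subset R$. So $X_n(P,\chi_P)$ satisfies $A_n$ but not $A_{n+1}$. On the other hand, $\chi_F$ does lift, so $F\times\Z^{n-2}$ acts strictly on some $Y''\simeq Y$, inducing $\rho$. The same formulas as above make $(F\times\Z^{n-2})\sqcup Y''$ a simplicial monoid.

Each $j\colon H\to H'$ in $\mathcal J$, together with the fixed equivalence $Y\to Y''$, gives a partial equivalence
\[
(H\times\Z^{n-2})\sqcup Y\to(H'\times\Z^{n-2})\sqcup Y'',
\]
since the homotopy class of $\rho_g$ depends only on the image of $g$ in $\bar G$. We conclude by Lemma~\ref{groups}(ii) and Theorem~\ref{B}(i).
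\end{proof}

\subsection{Completeness}\label{sec:complete}

The idea behind Theorem~\ref{D} is that an arbitrary subset of a discrete sort can be recorded by a wedge of tests.

Take the signature with sorts $D,S,A$, a constant $0$ of sort $A$, and function symbols
\[
\langle-,-\rangle\colon D\times D\to D,\qquad\epsilon\colon D\times S\to D,\qquad e_0,e_1\colon D\times A\to A .
\]
The variables $d,d'$ have sort $D$, the variable $u$ has sort $S$, and $x$ has sort $A$. We abbreviate $\epsilon(d,u)=d$ to $d\in u$, and $e_i(d,x)=0$ to $O_i(d,x)$. Let $\Theta$ be the conjunction of the following sentences.
\begin{enumerate}
\item[(T1)] The sentence of Lemma~\ref{discrete} for $D$ and for $S$, the injectivity of $\langle-,-\rangle$, and $\forall x\,\neg\neg(x=0)$.
\item[(T2)] For $i=0,1$:
\[
\forall d\,\neg\forall x\Bigl[\Bigl(O_{1-i}(d,x)\wedge\forall d'\bigl(d'=d\vee(O_0(d',x)\wedge O_1(d',x))\bigr)\Bigr)\To O_i(d,x)\Bigr].
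\]
\item[(T3)] $\forall x\bigl[\forall d\,(O_0(d,x)\vee O_1(d,x))\To\exists u\,\gamma(u,x)\bigr]$, where $\gamma(u,x)$ is
\[
\forall d\,\bigl((d\in u\To O_0(d,x))\wedge(\neg\,d\in u\To O_1(d,x))\bigr).
\]
\end{enumerate}

If $M$ satisfies (T1), then $MA$ is connected and $MD$, $MS$ are homotopy discrete. A map from a connected space to either of the last two is just a component. By Proposition~\ref{forcing}, formulas involving only the sorts $D$ and $S$ then have their classical meaning in $(\pi_0MD,\pi_0MS)$. Likewise, a quantifier over $D$ or $S$ in any formula simply ranges over components, without changing the test space.

\begin{lem}\label{full}
If $M\vDash\Theta$, then every subset of $\pi_0MD$ has the form $\{d:d\in u\}$ for some $u\in\pi_0MS$. Every infinite set occurs as $MD$ in some model of $\Theta$.
\end{lem}

\begin{proof}
By (T2) and Proposition~\ref{forcing}, for each pair $(d,i)$ there are a connected space $T_{d,i}$ and a map $x_{d,i}\colon T_{d,i}\to MA$ such that $e_j(d',x_{d,i})$ is null-homotopic exactly when $(d',j)\ne(d,i)$. As $MA$ is connected, we may take these maps to be pointed.

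Given $U\subset\pi_0MD$, put $i(d)=1$ for $d\in U$ and $i(d)=0$ otherwise. Form the wedge
\[
x\colon T=\bigvee_dT_{d,i(d)}\to MA .
\]
A pointed map which is freely null-homotopic is null-homotopic as a pointed map. So a map $T\to MA$ is null-homotopic exactly when it is so on each summand. Thus $(T,x)$ forces $O_0(d,x)$ exactly for $d\in U$, and forces $O_1(d,x)$ exactly for $d\notin U$. It therefore forces the premise of (T3), and the resulting $u$ satisfies $\{d:d\in u\}=U$.

For the second claim, let $MD$ be an infinite set with an injective pairing, and let $MS$ be its power set. Define $\epsilon$ so that $\in$ is membership. Let $MA$ be the nerve of the $\F_2$-vector space with basis $MD\times\{0,1\}$, and let $e_i(d,-)$ be induced by the projection onto the line spanned by $(d,i)$.

Then (T1) is clear. For (T2), any test can be restricted along a constant map from the circle and then extended by the loop $(d,i)$. This gives a counterexample to the universal formula under the negation. For (T3), given a test $(T,x)$ forcing the premise, take $u$ to be the set of those $d$ for which it forces $O_0(d,x)$.
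\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}]
Let $\psi$ be a second-order sentence. For the purpose of validity, we may assume that it has no non-logical symbols and that its second-order variables are relation variables of positive arity. Replace each of these by a variable of sort $S$, coding tuples by iterated pairing. Relativize the individual quantifiers to a new variable $u_0$ of sort $S$, and quantify universally over non-empty $u_0$. Call the resulting sentence $\psi^*$.

By Lemma~\ref{full}, a model $M$ of $\Theta$ satisfies $\psi^*$ exactly when $\psi$ is true in every non-empty subset of $\pi_0MD$, and every non-empty set occurs as such a subset in some model. Hence $\psi$ is valid if and only if $\Theta\To\psi^*$ is valid. This is a computable reduction.

For the opposite reduction, recall that the structures $(V_\lambda,\in)$, for limit ordinals $\lambda>\omega$, are up to isomorphism the models of one second-order sentence $\Omega$. Every interpretation of our signature belongs to some such $V_\lambda$. Each of the finitely many constructions used to build $\widehat M(\phi)$ raises infinite set-theoretic ranks by only a finite amount, and is computed correctly in $V_\lambda$. So $\phi$ is valid if and only if $\Omega$ implies the set-theoretic sentence ``every interpretation satisfies $\phi$''.

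Finally, true arithmetic reduces to second-order validity, by the categoricity of the second-order Peano axioms. So the set of valid sentences is not arithmetical.
\end{proof}

\subsection{Further problems and questions}

We have not been able to settle the following three refinements.

\emph{Other coefficients.} Are $K(A,m)$ and $K(A,n)$ elementarily equivalent for every abelian group $A$ and all $m,n\ge2$? Lemma~\ref{realize} does not suffice here, since cohomology with general coefficients involves homology in two degrees.

\emph{Finite complexes.} The spaces in \S\ref{sec:conn} have finite type but infinite dimension. Is there a sentence which, among finite complexes, holds exactly for the simply connected ones?

\emph{Connected H-spaces.} Our H-spaces failing $A_{n+1}$ have uncountably many components, and the comparison with a monoid uses that a test meets only one component in each coordinate. Is $A_4$ still inexpressible among connected H-spaces?

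\end{document}
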